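\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Thresholds for Detecting an Anomalous Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed path with unknown starting point crosses a planar lattice region of size $n$, and shifts the standard Gaussian observations along it by $\mu_n$. Chatterjee and Zeitouni (2018) proved that its presence can be detected, in the minimax sense, if $\mu_n\ge C/\sqrt{\log n}$, and cannot be detected if $\mu_n\log n\sqrt{\log\log n}\to0$. Their upper bound rests on a multi-scale analysis of quadratic forms, and their lower bound on a theorem of Arias-Castro et al.\ (2008). We give a short proof of both statements from first principles. The test scans one multilinear statistic, of the type used by Berger and Lacoin for polymer models, and is analyzed by one recursion for its first two moments. The proof gives $C=12$ and removes the factor $\sqrt{\log\log n}$ from the lower bound.
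\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62C20, 62G10; secondary 60K37.

\noindent\emph{Keywords.} Path detection, minimax testing, scan statistic, unpredictable paths.

\section{Introduction}

\subsection{General problem}
This paper concerns the following testing problem, introduced by Arias-Castro, Cand\`es, Helgason and Zeitouni \cite{ACHZ}. An independent Gaussian variable of variance one is observed at each node of a planar lattice region of size $n$. Either all the means vanish, or they equal $\mu_n>0$ along some directed path that crosses the region and vanish elsewhere. One asks how small $\mu_n$ can be if the two cases are to be told apart.

For a known starting point, it is shown in \cite{ACHZ} that a linear test succeeds when $\mu_n\sqrt{\log n}\to\infty$, and that every test fails when $\mu_n\log n\sqrt{\log\log n}\to0$. The linear test weights each node by the inverse of its distance from the starting point. Chatterjee and Zeitouni \cite{CZ} proved that $\mu_n\sqrt{\log n}\ge C$ suffices even when the starting point is unknown. Their proof, the only one we know of, iterates a quadratic form inspired by \cite{La} over a hierarchy of partitions with optimized scales. It requires a generalized detection problem for coarse-grained paths, a series of matrix estimates, and three external theorems on moments and normal approximation of quadratic forms.

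The proof given here needs none of these. We apply the linear statistic of \cite{ACHZ} at every node, multiply the result by the observations, and repeat about $\log n$ times with the same weights. For a small constant $\eps$, each round multiplies the $L^2$ norm under the null hypothesis by $\eps$. Under the signal hypothesis, each round preserves the mean on the path and multiplies the $L^2$ norm by at most $1+\eps$. In the end, pure noise is unlikely to produce a large value anywhere, while each node of the path has a chance at least of order $n^{-1/4}$ to produce one. This is enough, because the path supplies about $\sqrt n/\log n$ independent trials.

Several of the ingredients are borrowed. The resulting statistic is a multilinear form indexed by chains of nodes. Such forms were used for pinning models by Giacomin, Lacoin and Toninelli \cite{GLT}. The closest to ours are those of Q.~Berger and Lacoin \cite{BL1,BL2}, which have growing degree and steps of restricted length; the relevance of their work is already noted in \cite{CZ}, and a recent streamlining of the polymer argument is in \cite{BC}. Berger and Lacoin sum the form over all starting points and prove that the sum concentrates, for a typical path of a given random process. What we add is the observation that a scan makes concentration unnecessary, and that the crude moment bound which replaces it follows from the triangle inequality. Scanning for a rare local event, which the path has many chances to produce, is a device used by N.~Berger and Peres \cite[\S2.1]{BP} to detect the trail of a simple random walk.

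For the lower bound we follow the plan of \cite{ACHZ}. It applies the second moment method to a path with a low predictability profile, in the sense of Benjamini, Pemantle and Peres \cite{BPP}. Our path is a version of that of H\"aggstr\"om and Mossel \cite{HM}. We shorten the argument by replacing tail estimates for the number of intersections with the expansion familiar from Khas'minskii's lemma \cite{Kh}.

\subsection{Mathematical formulation of the detection problem}
The setting is that of \cite{CZ}. Let $\mathbb L^2$ be the graph on $\{x\in\mathbb Z^2: x_1-x_2\text{ is even}\}$ in which $x$ and $y$ are neighbors when $|x_1-y_1|=|x_2-y_2|=1$. Let $\sH_i$ be its $i$-th column, the set of nodes with $x_1=i$. For fixed $a\ge0$, put
\[
\sV_n:=\{x\in\mathbb L^2:\ 0\le x_1<n,\ |x_2|\le an+x_1\},
\]
so that $|\sV_n|=O(n^2)$. Let $\sP_n$ be the set of nearest-neighbor paths $\pi=(\pi_0,\dots,\pi_{n-1})$ with $\pi_i\in\sV_n\cap\sH_i$ for all $i$. The starting point is known if $a=0$ and unknown if $a>0$.

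Let $(Z_v)_{v\in\sV_n}$ be independent $N(0,1)$ variables and let $\mu_n>0$. The observations $(X_v)_{v\in\sV_n}$ follow one of two hypotheses.
\begin{itemize}
\item \textbf{Null hypothesis $H_0$:} $X_v=Z_v$ for all $v$. The law is denoted by $\pr_0$.
\item \textbf{Signal hypothesis $H_{1,n}$:} for some $\pi\in\sP_n$, we have $X_v=Z_v+\mu_n\ind_{\{v\in\pi\}}$ for all $v$. The law is denoted by $\pr_{1,\pi}$.
\end{itemize}
A test $T_n$ is a $\{0,1\}$-valued measurable function of the observations, and its minimax risk is
\[
\gamma(T_n):=\pr_0(T_n=1)+\max_{\pi\in\sP_n}\pr_{1,\pi}(T_n=0).
\]
A sequence of tests is \emph{asymptotically powerful} if $\gamma(T_n)\to0$, and \emph{asymptotically powerless} if $\liminf\gamma(T_n)\ge1$.

\subsection{Main result}

\begin{thm}\label{main}
Fix $a\ge0$. If $\mu_n\sqrt{\log n}\ge12$ for all large $n$, then there is an asymptotically powerful sequence of tests, with $\gamma(T_n)=O(n^{-2})$. If $\mu_n\log n\to0$, then every sequence of tests is asymptotically powerless.
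\end{thm}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 1.1]{CZ}, which has an unspecified constant in place of $12$ and the stronger hypothesis $\mu_n\log n\sqrt{\log\log n}\to0$ in the second part. (The rate $1/\log n$ appears in the abstract of \cite{ACHZ}, but the theorem proved there has the extra factor.) We do not close the gap between $1/\log n$ and $1/\sqrt{\log n}$.
\end{rem}

\begin{rem}
The proof of the first part uses only that the $Z_v$ are independent, with mean $0$ and variance $1$.
\end{rem}

It is remarked in \cite{CZ}, without a separate proof, that the upper bound extends to undirected paths crossing a box or an annulus. The next statement covers these cases. It is proved in \S\ref{sec:undir} and plays no role in the proof of Theorem \ref{main}.

\begin{prop}\label{undir}
There is an absolute constant $C$ with the following property. Fix $c>0$. Replace $\sV_n$ by any set of $O(n^2)$ nodes of $\mathbb L^2$, and $\sP_n$ by any family of nearest-neighbor paths in that set whose endpoints are at $\ell^\infty$ distance at least $cn$. If $\mu_n\sqrt{\log n}\ge C$ for all large $n$, then there is an asymptotically powerful sequence of tests.
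\end{prop}

\subsection{Notation}
We write $\mu=\mu_n$, identify a path with its set of nodes, and take $n$ large throughout. Sums over nodes range over $\sV_n$. Expectations under $\pr_0$ and $\pr_{1,\pi}$ are $\E_0$ and $\E_{1,\pi}$, and $\|W\|_2:=(\E W^2)^{1/2}$. We use the Paley--Zygmund inequality in the form
\begin{equation}\label{PZ}
\pr\big(W>\tfrac12\E W\big)\ge\frac{(\E W)^2}{4\,\E W^2}\qquad\text{if }\E W>0.
\end{equation}
Here $W$ may take both signs: apply Cauchy--Schwarz to $\frac12\E W\le\E[W\ind_{\{W>\E W/2\}}]$.

\section{Proof of Theorem \ref{main}}

\subsection{Upper bound for the detection threshold}

\subsubsection{Multilinear forms associated with the detection problem}
Set
\[
m:=\lfloor\sqrt n\rfloor,\qquad h:=\sum_{j=1}^m\frac1{j+1},\qquad \eps:=\frac1{\mu\sqrt h},
\]
and define weights on the forward cone of a node $x$ by
\[
w(x,y):=\begin{cases}\dfrac1{(j+1)h}&\text{if } j:=y_1-x_1\in\{1,\dots,m\}\text{ and }|y_2-x_2|\le j,\\[6pt] 0&\text{otherwise.}\end{cases}
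\]
Let $D_k:=\{x\in\sV_n: x_1+km<n\}$. For $x\in D_1$ and $1\le j\le m$, the cone has exactly $j+1$ nodes in column $x_1+j$, and they all lie in $\sV_n$. A path $\pi\in\sP_n$ visits at most one of them, and exactly one if $x\in\pi$. Hence, for $x\in D_1$,
\begin{equation}\label{weights}
\sum_y w(x,y)^2=\frac1h,\qquad\text{and}\qquad \sum_{y\in\pi}w(x,y)\le1\ \text{ with equality if }x\in\pi.
\end{equation}
Define
\begin{equation}\label{Qdef}
Q_0(x):=1,\qquad Q_k(x):=\frac1\mu\sum_y w(x,y)\,X_y\,Q_{k-1}(y)\quad\text{for }k\ge1,\ x\in D_k.
\end{equation}
Only nodes $y\in D_{k-1}$ have nonzero weight in this sum. By induction,
\begin{equation}\label{local}
Q_k(x)\text{ depends only on the observations in columns }x_1+1,\dots,x_1+km.
\end{equation}
The following lemma is proved in \S\ref{sec:moments}.

\begin{lem}\label{moments}
For all $k\ge0$, $x\in D_k$ and $\pi\in\sP_n$,
\begin{enumerate}
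\item[(1)] $\E_0\,Q_k(x)^2=\eps^{2k}$;
\item[(2)] $\E_{1,\pi}\,Q_k(x)=1$ if $x\in\pi$;
\item[(3)] $\E_{1,\pi}\,Q_k(x)^2\le(1+\eps)^{2k}$.
\end{enumerate}
\end{lem}

\subsubsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{main}, upper bound]
Since $h\sim\frac12\log n$ and $\mu^2\log n\ge144$, we have $\eps\le1/8$ for large $n$. Take $k:=\lceil\log n\rceil$, so that
\[
\eps^{2k}\le64^{-\log n}\le n^{-4},\qquad (1+\eps)^{2k}\le e^{k/4}\le2n^{1/4}.
\]
The test is
\[
T_n:=\ind\big\{Q_k(x)>\tfrac12\text{ for some }x\in D_k\big\}.
\]
By Lemma \ref{moments}(1), Chebyshev's inequality and a union bound,
\[
\pr_0(T_n=1)\le4|\sV_n|\,n^{-4}=O(n^{-2}).
\]
Now fix $\pi\in\sP_n$ and let $N:=\lfloor(n-1)/(km)\rfloor\sim\sqrt n/\log n$. The nodes $\pi_{ikm}$, $0\le i<N$, lie in $D_k$. By \eqref{local}, the variables $Q_k(\pi_{ikm})$ involve disjoint sets of columns, so they are independent under $\pr_{1,\pi}$. By Lemma \ref{moments}(2),(3) and \eqref{PZ}, each exceeds $\frac12$ with probability at least $1/(8n^{1/4})$. Therefore
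\[
\pr_{1,\pi}(T_n=0)\le\exp\Big(-\frac{N}{8n^{1/4}}\Big)=O(n^{-2}),
\]
uniformly in $\pi$.
\end{proof}

\subsection{Lower bound for the detection threshold}
We need a random path whose future is hard to predict from its past. It is constructed in \S\ref{sec:path}.

\begin{lem}\label{path}
Let $J:=\lceil\log_2n\rceil$. There is a random path $\pi\in\sP_n$ with $\pi_0=(0,0)$ such that, for all $0\le s<t<n$ and all nodes $x$,
\[
\pr(\pi_t=x\mid\pi_0,\dots,\pi_s)\le\frac{4J}{t-s}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}, lower bound]
Let $p$ be the law of this path. The mixture $\sum_\pi p(\pi)\pr_{1,\pi}$ has density
\[
L:=\sum_\pi p(\pi)\exp\Big(\mu\sum_{v\in\pi}X_v-\frac{n\mu^2}2\Big)
\]
with respect to $\pr_0$. Bounding the maximum over paths by the average, we get, for every test,
\[
\gamma(T_n)\ge\E_0[T_n+L(1-T_n)]=1-\E_0[(L-1)T_n]\ge1-(\E_0L^2-1)^{1/2}.
\]
So it suffices to show that $\E_0L^2\to1$.

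Let $\pi,\pi'$ be independent with law $p$, and put $\theta:=e^{\mu^2}-1$. Integrating out the Gaussian variables and expanding the product gives
\begin{align*}
\E_0L^2=\E\,e^{\mu^2|\pi\cap\pi'|}
&=e^{\mu^2}\,\E\prod_{t=1}^{n-1}\big(1+\theta\ind_{\{\pi_t=\pi'_t\}}\big)\\
&=e^{\mu^2}\sum_{r\ge0}\theta^r\sum_{0<t_1<\dots<t_r<n}\pr\big(\pi_{t_i}=\pi'_{t_i}\text{ for }1\le i\le r\big).
\end{align*}
Condition on $\pi'$ and apply Lemma \ref{path} $r$ times. The last probability is then at most $\prod_{i=1}^r4J/(t_i-t_{i-1})$, where $t_0:=0$. Summing each gap $t_i-t_{i-1}$ freely over $\{1,\dots,n\}$ yields
\[
1\le\E_0L^2\le e^{\mu^2}\sum_{r\ge0}\rho^r,\qquad\text{where }\rho:=4J\theta\sum_{j=1}^n\frac1j.
\]
If $\mu\log n\to0$, then $\rho=O(\mu^2\log^2n)\to0$, and so $\E_0L^2\to1$.
\end{proof}

\section{Proof of the supporting results}

\subsection{Proof of Lemma \ref{moments}}\label{sec:moments}

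\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. To treat both hypotheses at once, take $\pi=\emptyset$ under $H_0$. Substituting $X_y=Z_y+\mu\ind_{\{y\in\pi\}}$ in \eqref{Qdef} gives $Q_k(x)=A+B$, where
\[
A:=\sum_{y\in\pi}w(x,y)\,Q_{k-1}(y),\qquad B:=\frac1\mu\sum_yw(x,y)\,Z_y\,Q_{k-1}(y).
\]
By \eqref{local}, $Z_y$ is independent of $Q_{k-1}(y)$. Moreover, if $y'\ne y$ and $y_1'\ge y_1$, then $Z_y$ is independent of the triple $(Q_{k-1}(y),Z_{y'},Q_{k-1}(y'))$. So under either hypothesis the terms of $B$ are centered and pairwise orthogonal, and
\begin{equation}\label{B}
\E B=0,\qquad \E B^2=\frac1{\mu^2}\sum_yw(x,y)^2\,\E\,Q_{k-1}(y)^2.
\end{equation}
By \eqref{weights}, the coefficients $w(x,y)^2/\mu^2$ add up to $\eps^2$.

(1) Under $\pr_0$ we have $A=0$, so \eqref{B} gives $\E_0Q_k(x)^2=\eps^2\cdot\eps^{2(k-1)}$.

(2) If $x\in\pi$, then $\E_{1,\pi}Q_k(x)=\E_{1,\pi}A=\sum_{y\in\pi}w(x,y)=1$.

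(3) Under $\pr_{1,\pi}$, the triangle inequality and \eqref{weights} give $\|A\|_2\le(1+\eps)^{k-1}$, while \eqref{B} gives $\|B\|_2\le\eps(1+\eps)^{k-1}$. Hence $\|Q_k(x)\|_2\le(1+\eps)^k$.
\end{proof}

\subsection{Proof of Lemma \ref{path}}\label{sec:path}

\begin{proof}
To each dyadic interval $I=[i2^j,(i+1)2^j)$ with $i\ge0$ and $0\le j<J$, attach an independent variable $U_I$, uniform on $[0,1]$. Writing $|\cdot|$ for length, put
\[
S_t:=\frac1J\sum_IU_I\,\big|I\cap[0,t)\big|,\qquad \pi_t:=\big(t,\,2\lfloor S_t\rfloor-t\big).
\]
Then $S_0=0$, and $S_{t+1}-S_t$ is an average of $J$ numbers in $[0,1]$. Thus $\lfloor S_{t+1}\rfloor-\lfloor S_t\rfloor\in\{0,1\}$, and $\pi\in\sP_n$.

Let $0\le s<t<n$. The interval $[s,t)$ contains one of our intervals $I$ with $|I|\ge(t-s)/4$. Indeed, if $t-s=1$ we take $I=[s,t)$. Otherwise $2^{j+1}\le t-s<2^{j+2}$ for some $0\le j<J$, and $[s,t)$ contains a dyadic interval of length $2^j$.

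Condition on all the variables except this $U_I$. Then $\pi_0,\dots,\pi_s$ are determined, and $S_t$ is uniform on an interval of length $|I|/J$. The event $\{\pi_t=x\}$ confines $S_t$ to an interval of length one, so its conditional probability is at most $J/|I|\le4J/(t-s)$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Proof of Proposition \ref{undir}}\label{sec:undir}
For undirected paths we apply the same scan to a statistic whose degree doubles at each round, as it does in \cite{CZ}. The substitute for Lemma \ref{moments}(3) is Bonami's inequality \cite[\S9.1]{OD}: a multilinear polynomial $R$ of degree at most $d$ in independent $N(0,1)$ variables satisfies $\E R^4\le9^d(\E R^2)^2$.

\begin{proof}
Distances $|x-y|$ are in $\ell^\infty$. Choose $d=2^K$ with $\frac1{40}\log n<d\le\frac1{20}\log n$. Let $r_0:=1$ and $r_{j+1}:=4^{d/2^j}r_j$ for $0\le j<K$. Both $r_K$ and $9^d$ are at most $16^d\le n^{1/4}$. For $0\le j<K$ put
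\[
h_j:=\sum_{2r_j\le s<r_{j+1}/2}\frac1s\ \ge\ \log\frac{r_{j+1}}{4r_j}\ \ge\ \frac d{2^{j+1}},
\qquad
w_j(x,y):=\frac{\ind\{2r_j\le|x-y|<r_{j+1}/2\}}{h_j\,|x-y|},
\]
with $w_j(x,x):=0$. At most $8s$ nodes lie at distance $s$ from $x$, so $\sum_yw_j(x,y)^2\le8/h_j\le16\cdot2^j/d$. Define
\[
R_0(x):=X_x/\mu,\qquad R_{j+1}(x):=R_j(x)\cdot\sum_yw_j(x,y)R_j(y).
\]
By induction, $R_j(x)$ is a combination, with nonnegative coefficients, of monomials $\prod_{v\in F}X_v$, where $F$ is a set of $2^j$ nodes that contains $x$ and lies in $\{v:|v-x|<r_j\}$. In particular, the two factors of $R_{j+1}(x)$ involve disjoint sets of nodes and are independent. The test rejects $H_0$ if $R_K(x)^2>\frac12$ for some $x$.

Under $\pr_0$ the monomials are orthonormal, and each occurs in $R_j(y)$ for at most $2^j$ nodes $y$. Applying Cauchy--Schwarz to the coefficient of each monomial gives
\[
\E_0\Big(\sum_yw_j(x,y)R_j(y)\Big)^2\le2^j\sum_yw_j(x,y)^2\,\E_0R_j(y)^2.
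\]
So $b_j:=\max_x\E_0R_j(x)^2$ satisfies $b_{j+1}\le16\cdot4^jb_j^2/d$. Equivalently, $u_j:=64\cdot4^jb_j/d$ satisfies $u_{j+1}\le u_j^2$. Since $u_0=64/(\mu^2d)\le2560/C^2$, we get $b_K\le u_K\le u_0^d\le n^{-4}$ if $C$ is large enough. A union bound shows that the type I error is $O(n^{-2})$.

Now work under $\pr_{1,\pi}$ and let $x\in\pi$. Some endpoint of $\pi$ is at distance at least $cn/2>r_K$ from $x$. So $\pi$ has a node at each distance $s\le r_K$ from $x$, and $\sum_{y\in\pi}w_j(x,y)\ge1$. All the $R_j(y)$ have nonnegative means, so induction gives $\E_{1,\pi}R_j(x)\ge1$ for all $x\in\pi$ and $j\le K$. Apply \eqref{PZ} to $R_K(x)^2$, and Bonami's inequality to $R_K(x)$ as a polynomial in the $Z_v$. This gives
\[
\pr_{1,\pi}\big(R_K(x)^2>\tfrac12\big)\ge\tfrac14\,9^{-d}\ge\tfrac14\,n^{-1/4}.
\]
Choose nodes of $\pi$ at distances $0,2r_K,4r_K,\dots$ from one endpoint. This gives at least $cn^{3/4}/2$ nodes, and their statistics $R_K$ are independent. The type II error is therefore at most $\exp(-c\sqrt n/8)$.
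\end{proof}

\end{document}
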